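\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\DeclareMathOperator{\Prob}{Prob}

\title{A short proof of the Borodin--Duits tacnode limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Borodin and Duits found the limiting correlation kernel of a system of interlacing particles near a tacnode. The obstacle in this limit is a pole of growing order that runs into an essential singularity. We give a one-page proof in which no contour crosses another and none is deformed through an essential singularity. One of the two integrals in the kernel is a sum of principal parts, so the pole is a removable singularity for the other. The principal parts are computed on a circle and its inverse, where the only tail estimate needed is a lower bound for $1-\cos\theta$. We also obtain an exact formula for the density on the central column.

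\textbf{Keywords}: Determinantal point processes. Interlacing particles. Tacnode.
\end{abstract}

\section{Introduction}

In \cite{BD} Borodin and Duits studied an instance of the Borodin--Ferrari dynamics \cite{BF} whose limit shape develops a tacnode, and they computed the local correlations at that point. The aim of this paper is to give a simpler proof of their main theorem.

The model has $m$ particles on each level $m=1,2,\ldots$, located at points of $\Z+\frac{m+1}{2}$, and the particles of consecutive levels interlace. Initially every level is densely packed and symmetric about the origin. Fix $0<\eps<1$. A particle on an odd level attempts unit steps to the right at rate $\eps^{-1}$ and to the left at rate $\eps$. On even levels the two rates are exchanged. A step that would break the interlacing with the level below is suppressed. Otherwise it is carried out, and particles on higher levels are pushed along as needed.

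For large times the region where particles and holes coexist has two cusps facing each other, and these merge into a tacnode as $\eps\downarrow0$. The process that appears in the transition connects the Pearcey process with the GUE minor process \cite{BD}. Tacnodes have since been analyzed for non-intersecting paths \cite{AFvM,DKZ,J} and for domino tilings \cite{ACJvM}. Those works concern other models and other kernels. The only earlier proof we know of the theorem considered here is the original one.

The correlation kernel is a double contour integral, and the limit of its integrand is immediate. The trouble is that the $w$-contour is trapped between an essential singularity at $0$ and a $z$-contour around the pole $\eps$, while a second pole $\eps^{-1}$ escapes to infinity. In \cite[Section 3.1]{BD} this is dealt with in two stages. First the $w$-contour is pulled across a component of the $z$-contour, and the resulting residue integral is merged with another term of the kernel. Then both components of the $z$-contour are opened up so that they run into the essential singularities $0$ and $\infty$ within suitable sectors. It remains to control the integrand along these contours uniformly in the scaling parameter, an estimate which is not written out there.

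We follow \cite{BD} in placing $w$ on the unit circle and taking the limit under the integral sign, but we replace both stages. For the first, we note that the $z$-integral is a sum of principal parts. The whole kernel is then a single integral of a function that is holomorphic on $\C\setminus\{0\}$, so the $w$-contour is not trapped at all. For the second, we keep the $z$-contours closed and use a large circle centered at the pole $\eps^{-1}$, together with its inverse. The factor responsible for the pole has constant modulus on this circle, and a Gaussian bound can be read off at once. This use of a circle is borrowed from the classical derivation of Stirling's formula from Cauchy's integral, see \cite{H} and \cite[Section VIII.3]{FS}.

Section 2 contains the statements and Section 3 the proofs.

\section{Statement of results}

Move the particles on even levels to the left by $1/2$, so that all positions are integers. At time $t>0$ the probability of finding particles at distinct sites $(x_1,m_1),\ldots,(x_N,m_N)$ equals $\det\big(K(x_i,m_i;x_j,m_j)\big)_{i,j=1}^N$, for a kernel $K$ that was computed in \cite{BF}. We use it in the form \cite[(2.3)]{BD}. Put
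\begin{equation}\label{eq:G}
g_n(z)=\ee^{tz}(1-\eps z)^n,\qquad
G_j(z)=z^{x_j}\,g_{\lfloor m_j/2\rfloor}(z)\,g_{\lceil m_j/2\rceil}(1/z),\qquad j=1,2.
\end{equation}
Then
\begin{equation}\label{eq:K}
K(x_1,m_1;x_2,m_2)=-\frac{\chi_{m_1<m_2}}{2\pi\ii}\oint_{\Gamma_0}\frac{G_1(w)}{G_2(w)}\frac{\dd w}{w}
+\frac{1}{(2\pi\ii)^2}\oint_{\Gamma_0}\oint_{\Gamma_{\eps,\eps^{-1}}}\frac{G_1(w)}{G_2(z)}\frac{\dd z\,\dd w}{z(w-z)}.
\end{equation}
Here $\chi$ denotes an indicator. The two contours are disjoint counterclockwise loops, each outside the other, with $\Gamma_0$ surrounding $0$ and $\Gamma_{\eps,\eps^{-1}}$ surrounding $\eps$ and $\eps^{-1}$. For our purposes \eqref{eq:K} may be taken as the definition of $K$.

To zoom in on the tacnode, fix $\epsilon>0$ and $\mu_1,\mu_2\in\R$, and let $L\to\infty$ with
\begin{equation}\label{eq:scaling}
\left\{
\begin{array}{l}
t=\epsilon L,\\
m_j=2L^2(1+\mu_j/L)+o(L),\\
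\eps=\epsilon/L.
\end{array}
\right.
\end{equation}
The integers $m_j$ may have either parity. If $\mu_1=\mu_2$ we take $m_1=m_2$.

\begin{theorem}[{Borodin--Duits \cite[Theorem 2.3]{BD}}]\label{th:main}
Under the scaling \eqref{eq:scaling}, for all $x_1,x_2\in\Z$,
\begin{equation}
\lim_{L\to\infty}K(x_1,m_1;x_2,m_2)=\mathcal K^\epsilon(x_1,\mu_1;x_2,\mu_2),
\end{equation}
where
\begin{multline}\label{eq:Klim}
\mathcal K^\epsilon(x_1,\mu_1;x_2,\mu_2)=
-\frac{\chi_{\mu_1<\mu_2}}{2\pi\ii}\oint_{\T}\ee^{\epsilon(\mu_2-\mu_1)(w+\frac1w)}w^{x_1-x_2-1}\,\dd w\\
+\frac{1}{(2\pi\ii)^2}\oint_{\T}\int_{\Sigma\cup\Sigma^{-1}}
\frac{\ee^{\epsilon\mu_2(z+\frac1z)+\frac{\epsilon^2}{2}(z+\frac1z)^2}\,w^{x_1}}
{\ee^{\epsilon\mu_1(w+\frac1w)+\frac{\epsilon^2}{2}(w+\frac1w)^2}\,z^{x_2}}
\frac{\dd z\,\dd w}{z(w-z)}.
\end{multline}
Here $\T$ is the counterclockwise unit circle, and $\Sigma^{\pm1}$ is the path $z=(2-\ii s)^{\pm1}$ with $s$ increasing from $-\infty$ to $\infty$.
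\end{theorem}

The integrand has Gaussian decay at the ends of $\Sigma$ and, in the variable $1/z$, at the ends of $\Sigma^{-1}$. By Cauchy's theorem, the other choices of contours allowed in \cite{BD} therefore give the same kernel. The theorem implies that the correlation functions converge on any finite collection of levels with distinct $\mu_j$. By inclusion--exclusion, the point process on these levels converges in distribution.

Our way of writing the kernel also gives the density on the column $x=0$ explicitly. This is not used in the proof of Theorem \ref{th:main}, but it checks the normalization. Let $N_y$ be a Poisson random variable with mean $y$, and let $\Phi$ be the standard normal distribution function.

\begin{proposition}\label{prop:density}
For $0<\eps<1$, $t>0$ and $n\ge1$,
\begin{equation}\label{eq:density}
K(0,2n;0,2n)=\frac1\pi\int_0^\pi\Prob\big(N_{t(\eps+\eps^{-1}-2\cos\theta)}<n\big)\,\dd\theta.
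\end{equation}
For $\epsilon>0$ and $\mu\in\R$,
\begin{equation}\label{eq:densitylim}
\mathcal K^\epsilon(0,\mu;0,\mu)=\frac1\pi\int_0^\pi\Phi(\mu+2\epsilon\cos\theta)\,\dd\theta.
\end{equation}
\end{proposition}

\begin{remark}
Theorem \ref{th:main} corrects two misprints in the arXiv version of \cite{BD}. The coefficient of the single integral is printed there as $-1/\chi_{\mu_1<\mu_2}$, and the levels are printed as $m_j=[L^2(1+\mu_j/L)]$, without the factor $2$. This factor is necessary. Without it, taking $\mu_j=0$ and $L$ even gives $n=L^2/2$ in \eqref{eq:density}, while the Poisson mean is $L^2+\OO(L)$. The density then tends to $0$, whereas $\mathcal K^\epsilon(0,0;0,0)=1/2$ by \eqref{eq:densitylim}. The same formula confirms the downward orientation of $\Sigma$, since reversing $\Sigma$ and $\Sigma^{-1}$ would make the density negative.
\end{remark}

\section{Proofs}

We use no result of \cite{BD}. The proof of the theorem relies only on Cauchy's theorem and dominated convergence.

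\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}
\emph{1. The singularity at $\eps$ is removable.}
The function $h(z)=1/(zG_2(z))$ is holomorphic on $\C\setminus\{0\}$ apart from possible poles at $\eps$ and $\eps^{-1}$. Let $P$ be the sum of its principal parts at these two points. For $k\ge1$ the residue of $(z-a)^{-k}/(w-z)$ at $z=a$ is $(w-a)^{-k}$. Hence
\begin{equation}\label{eq:P}
P(w)=\frac{1}{2\pi\ii}\oint\frac{h(z)\,\dd z}{w-z}
\end{equation}
for any cycle that winds once around each of $\eps,\eps^{-1}$ and not around $0$ or $w$. So \eqref{eq:K} says that
\begin{equation}\label{eq:single}
K(x_1,m_1;x_2,m_2)=\frac{1}{2\pi\ii}\oint_{\Gamma_0}G_1(w)\big(P(w)-\chi_{m_1<m_2}\,h(w)\big)\,\dd w .
\end{equation}
The integrand equals $G_1(P-h)+\chi_{m_1\ge m_2}G_1h$. It is holomorphic on $\C\setminus\{0\}$, because $P-h$ is, and because $G_1h$ is a Laurent polynomial when $m_1\ge m_2$. We may therefore replace $\Gamma_0$ by $\T$ in \eqref{eq:single}.

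\medskip
\emph{2. A circle centered at the pole.}
Let $L$ be so large that $R=\eps^{-1}-2$ is positive. The counterclockwise circle with center $\eps^{-1}$ and radius $R$ is parametrized by arc length as
\begin{equation*}
\zeta=\zeta(s)=2+R\,(1-\ee^{\ii s/R}),\qquad |s|\le\pi R.
\end{equation*}
The disk it bounds lies in $\Re z\ge2$, and $z\mapsto1/z$ maps this disk conformally onto a disk in $0<|z|\le1/2$ containing $\eps$. For $w\in\T$ we can thus use the two circles $z=\zeta^{\pm1}$ in \eqref{eq:P}. As $\dd z/z=\pm\dd\zeta/\zeta$, we obtain
\begin{multline}\label{eq:circle}
K(x_1,m_1;x_2,m_2)=-\frac{\chi_{m_1<m_2}}{2\pi\ii}\oint_{\T}\frac{G_1(w)}{G_2(w)}\frac{\dd w}{w}\\
+\sum_{\pm}\frac{\pm1}{(2\pi\ii)^2}\oint_{\T}\int_{-\pi R}^{\pi R}
\frac{G_1(w)}{G_2(\zeta^{\pm1})}\,\frac{\zeta'(s)\,\dd s\,\dd w}{\zeta\,(w-\zeta^{\pm1})}.
\end{multline}
On the circle, $|1-\eps\zeta|=1-2\eps$ is constant. Since $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$, and $t/R\ge t\eps=\epsilon^2$, we have for every $n$
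\begin{equation}\label{eq:gauss}
|g_n(\zeta)|=g_n(2)\,\ee^{tR(1-\cos(s/R))}\ge g_n(2)\,\ee^{2\epsilon^2s^2/\pi^2}.
\end{equation}

\medskip
\emph{3. The limit.}
Let $n$ be $\lfloor m_j/2\rfloor$ or $\lceil m_j/2\rceil$, so that $n=L^2+\mu_jL+o(L)$. Uniformly for bounded $z$,
\begin{equation}\label{eq:glim}
g_n(z)=\exp\Big((t-n\eps)z-\tfrac12n\eps^2z^2+\OO(n\eps^3)\Big)\longrightarrow\exp\Big(-\epsilon\mu_jz-\tfrac12\epsilon^2z^2\Big).
\end{equation}
Consequently, locally uniformly on $\C\setminus\{0\}$,
\begin{equation*}
G_j(z)\longrightarrow z^{x_j}\exp\Big(\epsilon^2-\epsilon\mu_j\big(z+\tfrac1z\big)-\tfrac12\epsilon^2\big(z+\tfrac1z\big)^2\Big).
\end{equation*}
For large $L$ we have $\chi_{m_1<m_2}=\chi_{\mu_1<\mu_2}$, so the first term of \eqref{eq:circle} converges to the first term of \eqref{eq:Klim}. Moreover $R\to\infty$, so $\zeta(s)\to2-\ii s$ and $\zeta'(s)\to-\ii$ for each fixed $s$. The integrands of the two double integrals in \eqref{eq:circle}, extended by zero to $|s|>\pi R$, therefore converge pointwise on $\T\times\R$ to those of \eqref{eq:Klim} in the parametrization $z=(2-\ii s)^{\pm1}$.

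To dominate them, write
\begin{equation*}
G_2(\zeta^{\pm1})=\zeta^{\pm x_2}\,g_n(\zeta)\,g_{n'}(1/\zeta),
\end{equation*}
where $n,n'$ are $\lfloor m_2/2\rfloor,\lceil m_2/2\rceil$ in one order or the other. By \eqref{eq:glim} on the disk $|z|\le2$, the quantities $|G_1(w)|$, $1/g_n(2)$ and $1/|g_{n'}(1/\zeta)|$ are bounded for large $L$, uniformly in $w$ and $s$. Also $|\zeta'|=1$, $2\le|\zeta|\le2+|s|$ and $|w-\zeta^{\pm1}|\ge1/2$. By \eqref{eq:gauss}, both integrands are then at most
\begin{equation*}
C\,(2+|s|)^{|x_2|}\,\ee^{-2\epsilon^2s^2/\pi^2}
\end{equation*}
in modulus, with $C$ independent of $L$, $w$ and $s$. The theorem follows by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:density}}

\begin{proof}
Take $x_1=x_2=0$ and $m_1=m_2=2n$, and put $y=t(\eps+\eps^{-1}-w-w^{-1})$. Since $(1-\eps w)(1-\eps/w)=\eps y/t$, we have $G_1(w)=G_2(w)=c\,\ee^{-y}y^n$ for a constant $c>0$. Thus
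\begin{equation*}
h(w)=\frac{1}{cw}\sum_{k=0}^{n-1}\frac{y^{k-n}}{k!}+\frac{1}{cw}\sum_{k=n}^{\infty}\frac{y^{k-n}}{k!}.
\end{equation*}
The second term is holomorphic on $\C\setminus\{0\}$. As a function of $w$, $y$ vanishes only at $\eps^{\pm1}$ and has poles at $0$ and $\infty$. So the first term is a rational function that has poles only at $\eps^{\pm1}$ and vanishes at infinity. It is therefore equal to $P(w)$, and \eqref{eq:single}, taken over $\T$, becomes
\begin{equation*}
K(0,2n;0,2n)=\frac{1}{2\pi\ii}\oint_{\T}\ee^{-y}\sum_{k=0}^{n-1}\frac{y^k}{k!}\,\frac{\dd w}{w}.
\end{equation*}
Setting $w=\ee^{\ii\theta}$ gives \eqref{eq:density}.

Now let $t=\epsilon L$, $\eps=\epsilon/L$ and $n=\lfloor L^2+\mu L\rfloor$. Then $y=L^2-2\epsilon L\cos\theta+\epsilon^2$, so that $(n-y)/\sqrt y\to\mu+2\epsilon\cos\theta$. By the central limit theorem the integrand in \eqref{eq:density} tends to $\Phi(\mu+2\epsilon\cos\theta)$. Bounded convergence and Theorem \ref{th:main} give \eqref{eq:densitylim}.
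\end{proof}

\begin{thebibliography}{9}

\bibitem{ACJvM} M. Adler, S. Chhita, K. Johansson and P. van Moerbeke, Tacnode GUE-minor processes and double Aztec diamonds, \emph{Probab. Theory Related Fields} 162 (2015), 275--325.

\bibitem{AFvM} M. Adler, P. L. Ferrari and P. van Moerbeke, Nonintersecting random walks in the neighborhood of a symmetric tacnode, \emph{Ann. Probab.} 41 (2013), 2599--2647.

\bibitem{BD} A. Borodin and M. Duits, Limits of determinantal processes near a tacnode, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 243--258. Our references are to the version arXiv:0911.1980.

\bibitem{BF} A. Borodin and P. L. Ferrari, Anisotropic growth of random surfaces in $2+1$ dimensions, \emph{Comm. Math. Phys.} 325 (2014), 603--684.

\bibitem{DKZ} S. Delvaux, A. B. J. Kuijlaars and L. Zhang, Critical behavior of nonintersecting Brownian motions at a tacnode, \emph{Comm. Pure Appl. Math.} 64 (2011), 1305--1383.

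\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{H} W. K. Hayman, A generalisation of Stirling's formula, \emph{J. Reine Angew. Math.} 196 (1956), 67--95.

\bibitem{J} K. Johansson, Non-colliding Brownian motions and the extended tacnode process, \emph{Comm. Math. Phys.} 319 (2013), 231--267.

\end{thebibliography}

\end{document}
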